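\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\def\R{\mathbb{R}}
\def\pa{\partial}
\def\eps{\varepsilon}
\def\cO{\mathcal{O}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short construction of self-similar hydraulic fractures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Imbert and Mellet
on self-similar solutions of the fractional thin film equation for
hydraulic fractures. The profile is written as a superposition of
elliptical cracks. One application of Schauder's theorem, with no
regularization, then produces it for both zero and positive toughness.
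All the expansions at the tip follow from the properties of a kernel of
one variable.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The model}

The opening $u(t,x)\ge0$ of a plane crack, driven through an elastic rock
by a viscous fluid injected at the origin with rate $h(t)$, is modeled by
\begin{equation}\label{eq:pde}
\pa_t u+\pa_x\big(u^n\pa_x I(u)\big)=h(t)\delta \quad\text{in }\{u>0\},
\qquad I=-(-\Delta)^{1/2}.
\end{equation}
Here $I$ is the Fourier multiplier on $\R$ with symbol $-|\xi|$, and the
physical exponent is $n=3$. No fluid crosses a tip
$x_0\in\pa\{u(t,\cdot)>0\}$, and the shape of the crack there is
prescribed by the toughness $K\ge0$ of the rock. With $d=|x-x_0|$, these
conditions read
\begin{equation}\label{eq:bc}
u^n\pa_xI(u)\to0,\qquad u=K\sqrt d+o(\sqrt d)\qquad\text{as }x\to x_0 .
\end{equation}
Limits at a tip are always taken from inside the crack.

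The formal study of self-similar solutions goes back to Spence and Sharp
\cite{SS}; see also \cite{Des} for the tip region. Imbert and Mellet
obtained weak solutions on an interval in \cite{IM11}. In \cite{IM} they
constructed self-similar solutions for $1\le n<4$, adapting the method of
Ferreira and Bernis \cite{FB} for the thin film equation. For $n=1$ and
$K=0$ the profiles are explicit, in any dimension and for other powers of
the Laplacian (Segatti and V\'azquez \cite{SV}). For general $n$ we know
of no proof other than that of \cite{IM}, and our aim is to give a simpler
one.

\subsection{Main results}

We prove the following statement, which is Theorem~1.1 of \cite{IM}.

\begin{theorem}\label{thm:main}
Let $1\le n<4$.
\begin{enumerate}
\item[\upshape(i)] Let $K=0$, $h=0$ and $m>0$. Then
\eqref{eq:pde}--\eqref{eq:bc} has a solution
\[u(t,x)=t^{-\frac1{n+3}}U\big(t^{-\frac1{n+3}}x\big)\]
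of constant mass $m$, where $U\ge0$ is even and $\supp U=[-a,a]$ for some
$a>0$. For each $t>0$ there is $C(t)>0$ such that, at both tips,
\[
u=\begin{cases}
C(t)\,d^{3/2}+\cO(d^{2/n}) & \text{if }1\le n<\frac43,\\
C(t)\,d^{3/2}|\ln d|^{3/4}+\cO(d^{3/2}) & \text{if }n=\frac43,\\
C(t)\,d^{2/n}+o(d^{2/n}) & \text{if }\frac43<n<4.
\end{cases}
\]
\item[\upshape(ii)] Let $K>0$ and $a>0$. Then there is $\lambda>0$ such
that \eqref{eq:pde}--\eqref{eq:bc}, with
$h(t)=\lambda t^{\frac{n-3}{6-n}}$, has a solution
\[u(t,x)=t^{\frac1{6-n}}U\big(t^{-\frac2{6-n}}x\big),\]
where $U\ge0$ is even and $\supp U=[-a,a]$. At both tips,
\[
u=K\sqrt d+\begin{cases}
\cO(d^{3/2}) & \text{if }1\le n<2,\\
\cO(d^{3/2}|\ln d|) & \text{if }n=2,\\
\cO(d^{(5-n)/2}) & \text{if }2<n<4.
\end{cases}
\]
\end{enumerate}
\end{theorem}

These solutions are continuous for $t>0$ and $C^1$ in $\{u>0\}$.
Equation \eqref{eq:pde} holds there in the sense of distributions, and
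classically away from $x=0$.

\begin{remark}
The proof also completes the argument for (i), as it appears in the arXiv
version of \cite{IM}, at two points. For $n=\frac43$, Appendix~B of that
paper gives an equivalent of $u$ but not the remainder $\cO(d^{3/2})$.
For $n>\frac43$, the expansion is deduced from the last proposition of
its Section~3, whose hypothesis amounts in this application to the
existence of $\lim u/d^{2/n}$. We prove that this limit exists.
Lemma~\ref{lem:mellin} and the last case of Subsection~\ref{sec:zero}
serve only this purpose.
\end{remark}

Section~\ref{sec:prelim} reduces both parts of the theorem to a single
profile equation, and ends with an outline of the method and its sources.
Section~\ref{sec:linear} treats the linear problem, and
Section~\ref{sec:proof} the nonlinear one. No result of \cite{IM} is used.

\section{Preliminary}\label{sec:prelim}

\subsection{The equation for the profile}

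Throughout the paper we write $y=1-x^2$ for $|x|\le1$.

\begin{proposition}\label{prop:profile}
Let $1\le n<4$, $b\ge0$ and $k\ge0$. There is an even function
$V\in C(\R)\cap C^1(-1,1)$, positive in $(-1,1)$ and zero elsewhere, such
that $I(V)$ is locally Lipschitz in $(-1,1)$ and
\begin{equation}\label{eq:V}
V^nI(V)'=xV+b\,\sgn(x)\int_{|x|}^1V\qquad\text{for }0<|x|<1 .
\end{equation}
If $k=0$, there is $C_*>0$ such that, as $y\to0$,
\begin{equation}\label{eq:tip0}
V=\begin{cases}
C_*y^{3/2}+\cO(y^{2/n}) & \text{if }n<\frac43,\\
C_*y^{3/2}|\ln y|^{3/4}+\cO(y^{3/2}) & \text{if }n=\frac43,\\
C_*y^{2/n}+o(y^{2/n}) & \text{if }n>\frac43.
\end{cases}
\end{equation}
If $k>0$, then, as $y\to0$,
\begin{equation}\label{eq:tipk}
V=k\sqrt y+\begin{cases}
\cO(y^{3/2}) & \text{if }n<2,\\
\cO(y^{3/2}|\ln y|) & \text{if }n=2,\\
\cO(y^{(5-n)/2}) & \text{if }n>2.
\end{cases}
\end{equation}
\end{proposition}

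\begin{proof}[Proof of Theorem~\ref{thm:main} from
Proposition~\ref{prop:profile}]
Let $\beta>0$ and $\alpha\le\beta$ satisfy $n\alpha+3\beta=1$. Take
$b=1-\alpha/\beta$ and set
\[
\gamma=(\beta a^3)^{1/n},\qquad U(x)=\gamma V(x/a),\qquad
u(t,x)=t^{-\alpha}U(t^{-\beta}x).
\]
Then \eqref{eq:V} becomes
$U^nI(U)'=\beta xU+(\beta-\alpha)\sgn(x)\int_{|x|}^aU$. This flux tends
to $0$ at $\pm a$, and differentiating it gives
\[
-\alpha U-\beta xU'+\big(U^nI(U)'\big)'=\lambda\delta\quad\text{in }(-a,a),
\qquad \lambda=(\beta-\alpha)\int_\R U .
\]
This is \eqref{eq:pde} with $h(t)=\lambda t^{\beta-\alpha-1}$.

For (i), take $\alpha=\beta=\frac1{n+3}$ and $k=0$. Then $\lambda=0$, and
the mass $\beta^{1/n}a^{1+3/n}\int V$ equals $m$ for a suitable $a$. For
(ii), take $\beta=-2\alpha=\frac2{6-n}$ and $k=K\gamma^{-1}\sqrt{a/2}$.
Then $\lambda>0$ and $\beta-\alpha-1=\frac{n-3}{6-n}$. In both cases the
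tips are $\pm at^\beta$, and the expansions of $u$ follow by inserting
$y=\frac{2d}{at^\beta}(1+\cO(d))$ in \eqref{eq:tip0} and \eqref{eq:tipk}.
Since $n<4$, they imply the second condition in \eqref{eq:bc}.
\end{proof}

\subsection{General strategy}

As in \cite{FB,IM}, we turn \eqref{eq:V} into an integral equation, apply
Schauder's theorem, and use the monotonicity of $V$ to bound it from
below. Two changes shorten the proof.

First, we do not use the Green function of $V\mapsto I(V)'$, whose study
is the main part of \cite{IM}. We invert this operator by superposing
elliptical cracks. This is a variant, with the pressure gradient as
datum, of the classical Abel integral formula for a pressurized crack
\cite{SL}. Positivity and monotonicity are then evident, and one
expansion, \eqref{eq:exp} below, replaces the boundary estimates on the
derivative. Second, we build the lower bound into the fixed point map, so
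that there are no approximate problems and no limit to take.

For $n=\frac43$ we integrate a differential relation, an idea taken from
\cite[Appendix~B]{IM}. For $n>\frac43$ we borrow the energy argument for
kernels of positive type from the stability theory of Volterra equations
(Popov's frequency method; see for instance \cite{Hal,Sta}).

\section{Properties of the solution operator}\label{sec:linear}

If $f$ is a function of $x\in(0,1)$, we write
$\tilde f(y)=f(\sqrt{1-y})$ for the same function in the variable $y$.
In this section $f$ is continuous on $(0,1)$ and satisfies
\begin{equation}\label{eq:f}
0\le\tilde f(y)\le Cy^{s-2}\qquad\text{for some }s\in(\tfrac12,2].
\end{equation}

\subsection{Solving the linear problem}

Let $e_r(x)=\sqrt{(r^2-x^2)_+}$. We recall that
\begin{equation}\label{eq:ellipse}
I(e_r)=-1+\frac{|x|}{\sqrt{x^2-r^2}}\,\mathbf 1_{\{|x|>r\}}
\qquad\text{in }\mathcal D'(\R).
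\end{equation}
Indeed, $F(\zeta)=\sqrt{\zeta-r}\sqrt{\zeta+r}-\zeta$ is bounded and
holomorphic in the upper half-plane, and continuous up to $\R$, where
$\im F=e_r$ and $\re F=\sgn(x)\sqrt{(x^2-r^2)_+}-x$. Since $I$ is the
vertical derivative of the harmonic extension, the Cauchy--Riemann
equations give $I(e_r)=(\re F)'$.

We now define a positive linear operator $T$ by
\begin{equation}\label{eq:T}
Tf(x)=\int_0^1e_r(x)\mu(r)\,dr,\qquad
\mu(r)=\frac2{\pi r}\int_0^r\frac{zf(z)}{\sqrt{r^2-z^2}}\,dz .
\end{equation}

\begin{lemma}\label{lem:T}
The function $Tf$ belongs to $C(\R)\cap C^1(-1,1)$. It is even,
non-increasing on $[0,1]$ and zero for $|x|\ge1$. Moreover,
\begin{gather}
0\le Tf\le\int_0^1f(z)\sqrt{1-z^2}\,dz<\infty,\label{eq:sup}\\
I(Tf)(x)=\int_0^{|x|}f-\int_0^1\mu\qquad\text{in }\mathcal D'(-1,1).
\label{eq:inv}
\end{gather}
\end{lemma}

\begin{proof}
By Fubini's theorem, $\int_0^1\mu=\frac2\pi\int_0^1f(z)\arccos z\,dz$.
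As $\frac2\pi\arccos z\le\sqrt{1-z^2}$, this gives \eqref{eq:sup}, and
$Tf$ inherits continuity, symmetry, monotonicity and support from the
$e_r$. For $|x|<r_0<1$, the function $r\mapsto e_r'(x)$ depends
continuously on $x$ in $L^1(0,r_0)$ and in $L^\infty(r_0,1)$. Since $\mu$
is integrable, and bounded on $(0,r_0)$, we get $Tf\in C^1(-1,1)$.

Integrating \eqref{eq:ellipse} against $\mu$, we see that
$I(Tf)+\int_0^1\mu$ is the even, locally integrable function given for
$0<x<1$ by
\[
\int_0^x\frac{x\mu(r)\,dr}{\sqrt{x^2-r^2}}
=\frac1\pi\int_0^xf(z)
\int_z^x\frac{2xz\,dr}{r\sqrt{(x^2-r^2)(r^2-z^2)}}\,dz .
\]
With $v=r^{-2}$, the inner integral is
$\int_{x^{-2}}^{z^{-2}}\big((v-x^{-2})(z^{-2}-v)\big)^{-1/2}dv=\pi$.
\end{proof}

\subsection{Behavior near the tip}

Near $y=0$, the operator $T$ is governed by the kernel
\[
\kappa(\tau)=\frac1{2\pi}\int_0^{\min(1,\tau)}
\sqrt{\frac{1-\sigma}{\tau-\sigma}}\,d\sigma,\qquad\tau>0 .
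\]
For $\tau\le1$ the integrand lies between $1$ and $(\tau-\sigma)^{-1/2}$.
For $\tau\ge1$ it is $\sqrt{(1-\sigma)/\tau}+\cO(\tau^{-3/2})$, uniformly
in $\sigma$. Hence
\begin{equation}\label{eq:kappa}
\frac\tau{2\pi}\le\kappa(\tau)\le\frac{\sqrt\tau}\pi\quad(\tau\le1),
\qquad
\kappa(\tau)=\frac1{3\pi\sqrt\tau}+\cO(\tau^{-3/2})\quad(\tau\ge1).
\end{equation}

\begin{lemma}\label{lem:tip}
For $0<x<1$ we have
\begin{gather}
(1-y)\,Tf(x)\le y^2\int_0^{1/y}\kappa(\tau)\tilde f(\tau y)\,d\tau
\le Tf(x),\label{eq:conv}\\
Tf(x)=\frac{y^{3/2}}{3\pi}\int_y^1\frac{\tilde f(\eta)}{\sqrt\eta}\,d\eta
+\cO(y^s).\label{eq:exp}
\end{gather}
\end{lemma}

\begin{proof}
Setting $1-r^2=\sigma y$ and $1-z^2=\tau y$ in \eqref{eq:T}, we find
\[
Tf(x)=\frac{y^2}{2\pi}\int_0^1\frac{\sqrt{1-\sigma}}{1-\sigma y}
\int_\sigma^{1/y}\frac{\tilde f(\tau y)}{\sqrt{\tau-\sigma}}
\,d\tau\,d\sigma ,
\]
and \eqref{eq:conv} follows from $1-y\le1-\sigma y\le1$.

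It suffices to prove \eqref{eq:exp} for $y\le\frac12$. Replacing
$\kappa(\tau)$ by $\mathbf 1_{\{\tau>1\}}/(3\pi\sqrt\tau)$ in
\eqref{eq:conv} produces the main term of \eqref{eq:exp}. By \eqref{eq:f}
and \eqref{eq:kappa}, the error is at most
\[
Cy^s\Big(\int_0^1\tau^{s-3/2}d\tau+\int_1^\infty\tau^{s-7/2}d\tau\Big)
=\cO(y^s).
\]
The main term is $\cO(y^{3/2}y^{s-5/2})=\cO(y^{s-1})$, so the factor
$1+\cO(y)$ allowed by \eqref{eq:conv} also costs only $\cO(y^s)$.
\end{proof}

\begin{lemma}\label{lem:mellin}
For $\frac12<\re\zeta<\frac32$ we have
\[
M(\zeta):=\int_0^\infty\kappa(\tau)\tau^{\zeta-2}\,d\tau
=\frac{\tan\pi\zeta}{4\zeta(\zeta-1)}
\]
(with $M(1)=\pi/4$), and $\re M(\zeta)\ge0$.
\end{lemma}

\begin{proof}
Integrating first in $\tau\in(\sigma,\infty)$ and then in $\sigma$ gives
two Beta integrals:
\[
M(\zeta)=\frac1{2\pi}B\big(\tfrac32-\zeta,\tfrac12\big)
B\big(\zeta-\tfrac12,\tfrac32\big)
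=\frac{\Gamma(\frac32-\zeta)\Gamma(\zeta-\frac12)}
{4\,\Gamma(2-\zeta)\Gamma(1+\zeta)} .
\]
Euler's reflection formula yields the stated value. For $\zeta=s+i\xi$,
the number $\tan\pi\zeta$ is a positive multiple of
$\sin2\pi s+i\sinh2\pi\xi$. So for $\zeta\ne1$, $\re M(\zeta)$ has the
sign of
\[
s(s-1)\sin2\pi s+\big[(2s-1)\,\xi\sinh2\pi\xi-\xi^2\sin2\pi s\big].
\]
The first term is non-negative for $\frac12<s<\frac32$. So is the
bracket, because $\xi\sinh2\pi\xi\ge2\pi\xi^2$ and
$|\sin2\pi s|\le\pi(2s-1)$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

It remains to prove Proposition~\ref{prop:profile}.

\subsection{Construction of the profile}

Let $\phi=(y^2/12\pi)^{1/n}$, and consider the closed convex set
\[
S=\{V\in C([0,1]):\ V\text{ is non-increasing and }V\ge\phi\}.
\]
For $V\in S$ and $0<x<1$, put $N(V)=V^{-n}\big(xV+b\int_x^1V\big)$. Since
$V$ is non-increasing,
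\begin{equation}\label{eq:N}
xV^{1-n}\le N(V)\le\big(x+b(1-x)\big)V^{1-n}\le\bar f:=(1+b)\phi^{1-n}.
\end{equation}
The function $\bar f$ satisfies \eqref{eq:f} with $s=2/n$; this is where
$1\le n<4$ is needed. By Lemma~\ref{lem:T},
\[
\Phi(V)=\max\{\phi,\ ke_1+TN(V)\}
\]
defines a map from $S$ to $S$. It is continuous, by \eqref{eq:sup}
applied to $|N(V_1)-N(V_2)|\le\bar f$ and dominated convergence. Both
$TN(V)$ and $T(\bar f-N(V))$ are non-increasing, so
\[
0\le TN(V)(x)-TN(V)(x')\le T\bar f(x)-T\bar f(x')
\qquad(0\le x\le x'\le1).
\]
Thus $\Phi(S)$ is equicontinuous and (take $x'=1$) bounded. By Schauder's
theorem, $\Phi$ has a fixed point $V\in S$.

We claim that the maximum can be dropped. Let $f=N(V)$ and $0<x<1$. For
$\tau<1$, \eqref{eq:N} and the monotonicity of $V$ give
$\tilde f(\tau y)\ge\sqrt{1-\tau y}\,V(x)^{1-n}\ge(1-\tau)V(x)^{1-n}$.
By \eqref{eq:conv} and \eqref{eq:kappa},
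\[
Tf(x)\ge y^2V(x)^{1-n}\int_0^1\frac{\tau(1-\tau)}{2\pi}\,d\tau
=\phi(x)^nV(x)^{1-n}.
\]
If we had $ke_1(x)+Tf(x)<\phi(x)$, then $V(x)=\phi(x)$, and this
inequality would give $Tf(x)\ge\phi(x)$, a contradiction. Therefore
\begin{equation}\label{eq:fixed}
V=ke_1+Tf\ge\phi\quad\text{on }[0,1],\qquad f=N(V).
\end{equation}
We extend $V$ to $\R$ as $ke_1+Tf$. By \eqref{eq:ellipse} and
\eqref{eq:inv}, $I(V)-\int_0^{|x|}f$ is constant in $(-1,1)$. Together
with Lemma~\ref{lem:T}, this proves \eqref{eq:V} and the stated
regularity.

\subsection{The zero toughness case: Proof of \eqref{eq:tip0}}
\label{sec:zero}

Let $k=0$, so that $V=Tf$, and let $s=2/n$. We set
\[
y=e^{-\ell},\qquad w(\ell)=y^{-s}\tilde V(y)\qquad(\ell>0).
\]
By \eqref{eq:fixed} and \eqref{eq:N},
\begin{equation}\label{eq:w}
w\ge(12\pi)^{-1/n},\qquad
\tilde f(y)=y^{s-2}\big(w(\ell)^{1-n}+\cO(e^{-\ell})\big)=\cO(y^{s-2}).
\end{equation}

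\paragraph{The case $n<\frac43$.}
Here $s>\frac32$, so
$\int_0^y\tilde f(\eta)\eta^{-1/2}d\eta=\cO(y^{s-3/2})$. Thus
\eqref{eq:exp} gives $V=C_*y^{3/2}+\cO(y^s)$, with
$C_*=\frac1{3\pi}\int_0^1\tilde f(\eta)\eta^{-1/2}d\eta>0$.

\paragraph{The case $n=\frac43$.}
Here $s=\frac32$, and \eqref{eq:exp} and \eqref{eq:w} give
\[
w=E+\cO(1),\qquad\text{where }
E(\ell)=1+\frac1{3\pi}\int_0^\ell w^{-1/3}.
\]
Since $w$ and $E$ are bounded away from zero, $E/w$ lies between two
positive constants, and
\[
(E^{4/3})'=\frac4{9\pi}\Big(\frac Ew\Big)^{1/3}
=\frac4{9\pi}+\cO\Big(\frac1E\Big).
\]
The first equality shows that $E\ge c\,\ell^{3/4}$ with $c>0$. The second
then gives $E^{4/3}=\frac{4\ell}{9\pi}+\cO(\ell^{1/4})$ as
$\ell\to\infty$. Hence $w=C_*\ell^{3/4}+\cO(1)$ with
$C_*=(\frac4{9\pi})^{3/4}$.

\paragraph{The case $n>\frac43$.}
Here $\frac12<s<\frac32$, and \eqref{eq:exp} shows that $w$ is bounded.
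We must prove that it has a positive limit. Let
$J(\theta)=\kappa(e^\theta)e^{(s-1)\theta}$ and
$\eps=\min(s-\frac12,\frac32-s)\in(0,\frac12]$. By \eqref{eq:kappa} and
Lemma~\ref{lem:mellin},
\begin{equation}\label{eq:J}
0<J(\theta)\le Ce^{-\eps|\theta|},\qquad
\re\widehat J(\xi)=\re M(s-i\xi)\ge0,
\end{equation}
where $\widehat J(\xi)=\int_\R J(\theta)e^{-i\xi\theta}d\theta$. We
substitute $\tau=e^{\ell-\theta}$ in \eqref{eq:conv} and use \eqref{eq:w}
to get
\[
w(\ell)=\int_0^\infty J(\ell-\theta)\,w(\theta)^{1-n}\,d\theta
+\cO(e^{-\eps\ell})\qquad(\ell>0).
\]
The constant $C_*=(\int_\R J)^{1/n}>0$ satisfies the same relation as
$w$. Subtracting, we obtain for $\ell>0$
\begin{equation}\label{eq:q}
w-C_*=J*q+\cO(e^{-\eps\ell}),\qquad
q:=(w^{1-n}-C_*^{1-n})\,\mathbf 1_{(0,\infty)}\in L^\infty(\R).
\end{equation}

The map $v\mapsto v^{1-n}$ is decreasing, and Lipschitz away from $0$.
So $q^2\le Lq\,(C_*-w)$ on $(0,\infty)$ for some $L>0$. Let
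$q_R=q\mathbf 1_{(0,R)}$. For $0<\ell<R$ we have
$|J*(q-q_R)(\ell)|\le Ce^{-\eps(R-\ell)}$. Multiplying \eqref{eq:q} by
$-Lq_R$ and integrating, we deduce from Plancherel's theorem and
\eqref{eq:J} that
\[
\int_0^Rq^2\le C-L\int_\R q_R\,(J*q_R)
=C-\frac L{2\pi}\int_\R\re\widehat J\;|\widehat{q_R}|^2\le C,
\]
with $C$ independent of $R$. Thus $q\in L^2(\R)$. The convolution of two
$L^2$ functions tends to zero at infinity, so \eqref{eq:q} gives
$w(\ell)\to C_*$. This proves \eqref{eq:tip0}.

\subsection{The finite toughness case: Proof of \eqref{eq:tipk}}

Let $k>0$. Then $V\ge k\sqrt y$ by \eqref{eq:fixed}, so \eqref{eq:N}
shows that $f$ satisfies \eqref{eq:f} with
$s=\frac{5-n}2\in(\frac12,2]$. By \eqref{eq:exp},
\[
0\le V-k\sqrt y=Tf\le Cy^{3/2}\int_y^1\eta^{-n/2}\,d\eta+Cy^{(5-n)/2}.
\]
Computing the integral gives \eqref{eq:tipk}. This completes the proofs
of Proposition~\ref{prop:profile} and Theorem~\ref{thm:main}. \qed

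\begin{remark}
For $k=0$ and $n=3$ we have found $C_*^3=M(\frac23)=\frac{9\sqrt3}8$.
After a change of units this is the constant $2^{1/3}3^{5/6}$ of the
classical viscous tip asymptote \cite{Des}. For $n=\frac43$, our constant
$(\frac4{9\pi})^{3/4}$ differs from the value $(\frac2{9\pi})^{3/4}$ in
the arXiv version of \cite[Appendix~B]{IM}. The statement of the theorem
does not involve this value.
\end{remark}

\end{document}
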